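\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\adj}{adj}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Abar}{\overline{\mathcal{A}}_{\mathbb{C}}}
\newcommand{\M}{\overline{M}}

\begin{document}

\title[Exotic cluster structures of minimal size: a short proof]
{Exotic Cluster Structures on $SL_n$ with Belavin--Drinfeld Data of
Minimal Size: A Short Proof of the Natural Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Eisner attached a cluster structure on $SL_n$ to every Belavin--Drinfeld
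triple that maps one simple root to another, and proved that its upper
cluster algebra is $\cO(SL_n)$. This paper gives a short proof of that
theorem. On the space of $n\times n$ matrices the degrees of the frozen
variables add up to $n^2$. This forces the Jacobian of the initial cluster
to be a constant times the product of the mutable variables, and the
Jacobian controls the denominators of all regular functions. No mutation
sequences are used, and no result about the standard cluster structure is
assumed. Full rank, local regularity and the description of the global
toric action are proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Gekhtman, Shapiro and Vainshtein \cite{GSV12} predicts a
cluster structure on a simple complex Lie group for each class in the
Belavin--Drinfeld (BD) classification \cite{BD}. One of its assertions is
that the upper cluster algebra is the whole ring of regular functions on the
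group. For $SL_n$ and BD data $\{\alpha\}\mapsto\{\beta\}$, Eisner
constructed the initial seed in \cite{E1} and proved this assertion in
\cite{E2}.

The main difficulty is to show that each matrix entry is a Laurent
polynomial in each cluster. In \cite{E2} this is done by following long
mutation sequences that reduce $n$ to $n-1$, with a second family of
sequences for the data $1\mapsto n-1$. Full rank and local regularity are
taken from \cite{E1}. The theorem was later extended to all aperiodic BD
data \cite{GSV24,GSV23}. There the proof is an induction on the size of the
data: birational maps transport Laurent expansions from one cluster
structure to the next, starting from the corresponding theorem for the
standard structure. That method was axiomatized in \cite{V}.

This paper works with the initial seed and its exchange relations only, and
computes no Laurent expansions. Proposition~\ref{prop:crit} reduces the
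theorem to a rank computation, a degree count and three facts: the initial
variables are irreducible, they generate the field of rational functions,
and each mutable one divides its exchange binomial. All of these are proved
here by elementary algebra. From \cite{E1,E2} we take only the definition of
the seed, and from the general theory only the statements in
Section~\ref{sec:cl}.

Several ingredients have earlier sources. Lemma~\ref{lem:keller} is the
classical argument for Keller's theorem on birational polynomial maps
\cite{K}. The behavior of the Jacobian under mutation is the known
invariance of the logarithmic volume form, see \cite[Appendix~A]{BMRS}.
Fei \cite{F}, working with Laurent phenomenon algebras, computes the
Jacobian of a cluster from the exchange relations and the weights of the
frozen variables. The first step in the proof of
Proposition~\ref{prop:crit} is a computation of the same kind, and no
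priority is claimed for this device. The last step is the usual starfish
argument \cite{BFZ,FP}. The change of variables in Lemma~\ref{lem:gen} is
an elementary instance of the birational maps of \cite{GSV24,GSV23}; here it
serves only to identify a field.

\section{Background}

\subsection{Cluster structures}\label{sec:cl}

We write $[i,j]=\{i,\dots,j\}$ and $[n]=[1,n]$. A \emph{seed} $\Sigma$
consists of algebraically independent generators $u_1,\dots,u_N$ of a field
over $\CC$, together with an $r\times N$ integer matrix $\tilde B=(b_{kj})$
whose first $r$ columns form a skew-symmetric matrix. The variables
$u_1,\dots,u_r$ are \emph{mutable} and the others are \emph{frozen}. If the
seed is given by a quiver, $b_{kj}$ is the number of arrows $k\to j$ minus
the number of arrows $j\to k$. For $k\in[r]$, the adjacent seed $\Sigma_k$
has $u_k$ replaced by
\[
u_k'=\frac{P_k}{u_k},\qquad
P_k=\prod_{b_{kj}>0}u_j^{b_{kj}}+\prod_{b_{kj}<0}u_j^{-b_{kj}},
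\]
and $\tilde B$ replaced by its mutation \cite{FZ1}. The seeds reached by
repeating this operation form the \emph{cluster structure}
$\cC=\cC(\Sigma)$. Put
\[
\cL(\Sigma)=\CC[u_1^{\pm1},\dots,u_r^{\pm1},u_{r+1},\dots,u_N],\qquad
\Abar(\cC)=\bigcap_{\Sigma'\in\cC}\cL(\Sigma').
\]
The ring $\Abar(\cC)$ is the \emph{upper cluster algebra}. As in \cite{E2},
frozen variables are not inverted. By the Laurent phenomenon
\cite{FZ1,FZ2}, $\Abar(\cC)$ contains the variables of all seeds. We also
need the theorem on upper bounds \cite[Corollary~1.9]{BFZ}; for
non-inverted frozen variables see \cite[Theorem~3.11]{GSV18}.

\begin{prop}\label{prop:ub}
If $\rank\tilde B=r$, then
$\Abar(\cC)=\cL(\Sigma)\cap\cL(\Sigma_1)\cap\dots\cap\cL(\Sigma_r)$.
\end{prop}

Suppose that the field is the function field of a variety $V$. Then $\cC$ is
\emph{regular} if the variables of all its seeds lie in $\cO(V)$, and
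$\Abar(\cC)$ is \emph{naturally isomorphic} to $\cO(V)$ if the two coincide
as subrings of $\CC(V)$.

For an integer vector $w$, the rescalings $u_i\mapsto\lambda^{w_i}u_i$,
$\lambda\in\CC^*$, are compatible with all mutations if and only if
$\tilde Bw=0$ \cite[Lemma~2.3]{GSV03}. The \emph{global toric action} is
thus the action of the torus formed by the maps
$u_i\mapsto\exp(w_i)u_i$ with $w\in\ker\tilde B\subset\CC^N$.

\subsection{Belavin--Drinfeld data of minimal size}

Fix $n\ge3$ and identify the simple roots of $SL_n$ with $[n-1]$. A BD
triple of minimal size is $T=(\{\alpha\},\{\beta\},\alpha\mapsto\beta)$ with
$\alpha\ne\beta$ in $[n-1]$. We allow both $\alpha<\beta$ and
$\alpha>\beta$. Let $\mathfrak h_T$ be the space of traceless matrices
$\diag(d_1,\dots,d_n)$ with
\begin{equation}\label{eq:hT}
d_\alpha-d_{\alpha+1}=d_\beta-d_{\beta+1},
\end{equation}
and let $\cH_T=\exp\mathfrak h_T$. This torus has dimension $k_T=n-2$.

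\section{Results}

Let $\cC_T$ be the cluster structure on $SL_n$ introduced in \cite{E1}. Its
initial seed is recalled in Section~\ref{sec:seed}. The first result is the
main theorem of \cite{E2}.

\begin{thm}\label{thm:main}
For every $n\ge3$ and every BD triple $T$ of minimal size, $\cC_T$ is
regular and $\Abar(\cC_T)$ is naturally isomorphic to $\cO(SL_n)$.
\end{thm}

\begin{proof}
Section~\ref{sec:seed} describes a cluster structure $\widehat\cC_T$ on
$\Mat_n$ with one more frozen variable, $\det X$, and
Theorem~\ref{thm:mat} shows that $\Abar(\widehat\cC_T)=\cO(\Mat_n)$. Hence
every seed $\Sigma$ of $\widehat\cC_T$ consists of polynomials, and
\[
\cL(\Sigma)=\cO(\Mat_n)[m_\Sigma^{-1}],
\]
where $m_\Sigma$ is the product of its mutable variables. Reduce this
equality modulo $\det X-1$. It shows that the variables of $\Sigma$ other
than $\det X$ restrict to algebraically independent generators of
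$\CC(SL_n)$. The exchange relations restrict to those of $\cC_T$, so these
restrictions are the seeds of $\cC_T$. Thus $\cC_T$ is regular, and
\[
\Abar(\cC_T)=\bigcap_{\Sigma}\cO(SL_n)[m_\Sigma^{-1}]\supseteq\cO(SL_n).
\]

For the opposite inclusion, let $Z\subset\Mat_n$ be the common zero set of
the $m_\Sigma$, where $\Sigma$ runs over the initial seed and the adjacent
ones. By Theorem~\ref{thm:mat} these polynomials are homogeneous and have no
common factor. So each component of $Z$ is a cone of dimension at most
$n^2-2$. It contains the zero matrix, and therefore does not lie in $SL_n$.
Hence $Z\cap SL_n$ has codimension at least two in the smooth variety
$SL_n$. An element of $\Abar(\cC_T)$ is regular outside this set, so it is
regular everywhere.
\end{proof}

The second theorem of \cite{E2} is proved in Section~\ref{sec:toric}.

\begin{thm}\label{thm:toric}
The global toric action on $\cC_T$ has rank $2k_T$, and it is induced by the
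action $X\mapsto H_1XH_2$ of $\cH_T\times\cH_T$ on $SL_n$.
\end{thm}

In \cite{E2} the assertions of the conjecture about Poisson brackets are
then obtained by quoting \cite{E1} and \cite{GSV12}. We do not revisit that
step; see \cite{ES} for a refined formulation.

\section{Construction of an initial seed}\label{sec:seed}

This section presents the seed of \cite{E1} in a form that treats all
vertices alike. We work on $\Mat_n$, with coordinates $X=(x_{ij})$, and
write $X_I^J$ for the submatrix with rows $I$ and columns $J$.

\subsection{Chains}

The vertices are the pairs $(i,j)\in[n]\times[n]$. Define an injective
partial map $\sigma$ on them by
\[
\sigma(i,j)=(i+1,j+1)\quad(i,j<n),\qquad
\sigma(n,\alpha)=(1,\beta+1),\qquad
\sigma(\beta,n)=(\alpha+1,1).
\]
Call the last two steps the \emph{column jump} and the \emph{row jump}. The
diagonal that starts at $(1,\beta+1)$ ends at $(n-\beta,n)$. So the next
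jump after the column jump can only be the row jump, and this requires
$n=2\beta$. Likewise, the next jump after the row jump can only be the
column jump, and this requires $n=2\alpha$. Since $\alpha\ne\beta$, there
are no cycles, and the vertices split into maximal \emph{chains}
$v,\sigma v,\sigma^2v,\dots$.

The first vertex of each chain is frozen, and all other vertices are
mutable. Thus there are $2n-3$ frozen vertices: those of the first row and
the first column, except for $(1,\beta+1)$ and $(\alpha+1,1)$.

\subsection{The functions}

Given a vertex $v$, cut the sequence $v,\sigma v,\dots$ at its jumps. To a
piece running from $(i,j)$ to $(k,l)$ assign the square block
$X_{[i,k]}^{[j,l]}$, and arrange these blocks, in order, in a block diagonal
matrix. Then enlarge the blocks inside this matrix, keeping each of them a
contiguous submatrix of $X$:
\begin{itemize}
\item at the column jump, the earlier block gains column $\alpha+1$ on its
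right and the later block gains column $\beta$ on its left;
\item at the row jump, the earlier block gains row $\beta+1$ below it and
the later block gains row $\alpha$ above it.
\end{itemize}
Call the resulting square matrix $\M_v$, and put $\varphi_v=\det\M_v$.
(Three blocks occur only for $n=2\alpha$ or $n=2\beta$. This case is
spelled out in \cite[Section~3.1]{E1}.) For example, if $n=3$, $\alpha=1$
and $\beta=2$, then
\[
\M_{31}=\begin{bmatrix}x_{31}&x_{32}\\x_{12}&x_{13}\end{bmatrix},\qquad
\M_{12}=\begin{bmatrix}
x_{12}&x_{13}&0&0\\
x_{22}&x_{23}&x_{11}&x_{12}\\
x_{32}&x_{33}&x_{21}&x_{22}\\
0&0&x_{31}&x_{32}\end{bmatrix}.
\]
Deleting the first row and column of $\M_v$ gives $\M_{\sigma v}$. We put
$\varphi_{\sigma v}=1$ when $\sigma v$ is undefined. For frozen $v$ the size
of $\M_v$ is the length of its chain, and the chains partition the vertices.
Therefore
\begin{equation}\label{eq:deg}
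\sum_{v\text{ frozen}}\deg\varphi_v\le n^2 .
\end{equation}

Let $f_v$ be the determinant of the first block of $\M_v$ before
enlargement. For a minor $f$ of $X$, let $f^{\rightarrow}$ and
$f^{\downarrow}$ be obtained by raising its last column index and its last
row index by one, respectively. Let $f^{\leftarrow}$ and $f^{\uparrow}$ be
obtained by lowering its first column index and its first row index by one.
Put
\[
p=\varphi_{\alpha+1,1},\qquad q=\varphi_{1,\beta+1}.
\]
Define $p^{\uparrow}$ by replacing each $x_{\alpha+1,j}$ in the first row of
$\M_{\alpha+1,1}$ with $x_{\alpha j}$, and $q^{\leftarrow}$ by replacing each
$x_{i,\beta+1}$ in the first column of $\M_{1,\beta+1}$ with $x_{i\beta}$.

Let $\Phi$ be the family consisting of all the $\varphi_v$, $p^{\uparrow}$
and $q^{\leftarrow}$. Their \emph{leading minors} are $f_v$,
$f_{\alpha+1,1}^{\uparrow}$ and $f_{1,\beta+1}^{\leftarrow}$, respectively.
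If $\varphi\in\Phi$ has leading minor $f$, Laplace expansion along the first
block gives
\begin{equation}\label{eq:lap}
\varphi=\begin{cases}
fq-f^{\rightarrow}q^{\leftarrow}
 &\text{if $f$ uses column $\alpha$ but not column $\alpha+1$,}\\
fp-f^{\downarrow}p^{\uparrow}
 &\text{if $f$ uses row $\beta$ but not row $\beta+1$,}\\
f&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, the first condition means that the first piece ends at $(n,\alpha)$,
and the second that it ends at $(\beta,n)$. For $p^{\uparrow}$ and
$q^{\leftarrow}$ this uses $\alpha\neq\beta$. In particular, the cases
exclude each other, $p$ and $p^{\uparrow}$ fall under the same case, and so
do $q$ and $q^{\leftarrow}$.

\subsection{The quiver}

To each mutable vertex $v$ attach a \emph{square}
$\left[\begin{smallmatrix}o&a\\ \ell&v\end{smallmatrix}\right]$ of vertices
(opposite, above, left). For $v=(i,j)$ with $i,j\ge2$ take $o=(i-1,j-1)$,
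$a=(i-1,j)$ and $\ell=(i,j-1)$. The two remaining squares are
\begin{equation}\label{eq:sq}
\begin{bmatrix}(n,\alpha)&(n,\alpha+1)\\(1,\beta)&(1,\beta+1)\end{bmatrix},
\qquad
\begin{bmatrix}(\beta,n)&(\alpha,1)\\(\beta+1,n)&(\alpha+1,1)\end{bmatrix}.
\end{equation}
In all cases $\sigma o=v$. Each square contributes three arrows to the
quiver: $a\to v$, $\ell\to v$ and $v\to o$. The ordinary squares give the
standard quiver, and the squares \eqref{eq:sq} give the six additional
arrows listed in \cite[Section~4]{E2}. As $n\ge3$, no two vertices are
joined by more than one arrow.

A mutable vertex $v$ is the upper right corner of the square of $v'$ exactly
when $v'=\sigma\ell$, and the lower left corner exactly when $v'=\sigma a$.
So the exchange binomial at $v$ is
\begin{equation}\label{eq:P}
P_v=\varphi_a\,\varphi_\ell\,\varphi_{\sigma v}
   +\varphi_o\,\varphi_{\sigma a}\,\varphi_{\sigma\ell}.
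\end{equation}

The quiver and the functions $\varphi_v$ form the initial seed of
$\widehat\cC_T$ (Lemma~\ref{lem:gen} shows that it is a seed). The initial
seed of $\cC_T$ is obtained by restricting to $SL_n$ and deleting the vertex
$(1,1)$, which carries $\varphi_{11}=\det X$.

The construction has a \emph{transposition symmetry}: transposing $X$ and
interchanging $\alpha$ with $\beta$ turns $\M_{ij}$ into the transpose of
$\M_{ji}$. It interchanges the two jumps, and the corners $a$ and $\ell$ of
each square.

\begin{lem}\label{lem:ker}
Let $\tilde B$ be the matrix of this quiver. A vector $w=(w_v)$ lies in
$\ker\tilde B$ if and only if
\begin{equation}\label{eq:w}
w_v=\sum_{(i,j)\in\{v,\sigma v,\dots\}}(d_i+c_j)
\end{equation}
for some $d,c\in\CC^n$ that both satisfy \eqref{eq:hT}. The pair $(d,c)$ is
unique up to adding a constant to all $d_i$ and subtracting it from all
$c_j$. The matrix $\tilde B$ has full rank.
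\end{lem}

\begin{proof}
Make the invertible substitution $\tau_v=w_v-w_{\sigma v}$, where
$w_{\sigma v}=0$ if $\sigma v$ is undefined. By \eqref{eq:P}, the equation
of $\tilde Bw=0$ at $v$ becomes $\tau_a+\tau_\ell=\tau_o+\tau_v$. The
ordinary squares say that $\tau_{ij}=d_i+c_j$ for some $d,c$, unique up to
the stated shift. The two squares \eqref{eq:sq} then say that $c$ and $d$
satisfy \eqref{eq:hT}. So $\dim\ker\tilde B=2(n-1)-1$, which is the number
of frozen vertices.
\end{proof}

\section{The natural isomorphism}

\begin{thm}\label{thm:mat}
$\Abar(\widehat\cC_T)=\cO(\Mat_n)$. Moreover, the products of the mutable
variables in the initial seed and in the adjacent seeds are homogeneous
polynomials with no common factor.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:crit} below. Condition (1) holds by
Lemma~\ref{lem:ker} and the absence of multiple arrows, condition (2) by
Lemmas~\ref{lem:irr} and~\ref{lem:gen}, condition (3) by
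Lemma~\ref{lem:reg}, and condition (4) is \eqref{eq:deg}. Finally,
$\varphi_v$ is homogeneous of degree $1+\deg\varphi_{\sigma v}$. So the two
terms of \eqref{eq:P} have equal degrees, and $P_v/\varphi_v$ is homogeneous
as well.
\end{proof}

\subsection{A Jacobian criterion}

In this subsection $R=\CC[z_1,\dots,z_N]$. The \emph{Jacobian} of
$u=(u_1,\dots,u_N)\in R^N$ is $\det(\partial u_i/\partial z_j)$.

\begin{lem}\label{lem:keller}
Let $u_1,\dots,u_N\in R$ generate the field of fractions of $R$, and let $J$
be their Jacobian. Write $g\in R$ as $G(u)/H(u)$, where $G$ and $H$ are
coprime polynomials in $N$ variables. Then every irreducible factor of
$H(u)$ in $R$ divides $J$.
\end{lem}

\begin{proof}
Such a factor $\pi$ also divides $G(u)=gH(u)$. So the map
$u:\CC^N\to\CC^N$ sends the hypersurface $\pi=0$ into the set $G=H=0$, which
has dimension at most $N-2$. Near a point where $J\ne0$ the map $u$ is
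biholomorphic and cannot lower dimension. Hence $J$ vanishes on the
hypersurface, and $\pi\mid J$.
\end{proof}

\begin{prop}\label{prop:crit}
Let $\Sigma=(u_1,\dots,u_N;\tilde B)$ be a seed with $r$ mutable variables,
and assume that
\begin{enumerate}
\item $\tilde B$ has rank $r$ and entries in $\{0,1,-1\}$;
\item the $u_i$ are irreducible elements of $R$ and generate its field of
fractions;
\item $u_k$ divides $P_k$ in $R$ for every $k\in[r]$;
\item $\deg u_{r+1}+\dots+\deg u_N\le N$.
\end{enumerate}
Then $\Abar(\cC(\Sigma))=R$. Moreover, the products of the mutable variables
in $\Sigma,\Sigma_1,\dots,\Sigma_r$ have no common factor in $R$.
\end{prop}

\begin{proof}
Let $J$ and $J_k$ be the Jacobians of the variables of $\Sigma$ and
$\Sigma_k$. The $u_i$ are algebraically independent, so $J\ne0$ and no two
of them are proportional.

\emph{Step 1: the Jacobians.} Fix $k\in[r]$ and write $P_k=u_k^{m_k}h$ with
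$h\in R$ and $u_k\nmid h$. By (3), $m_k\ge1$. By (1) there is an index
$j\neq k$ with $b_{kj}=\pm1$, and the formal derivative
$\partial P_k/\partial u_j$ is a monomial in variables other than $u_k$.
Replacing $du_j$ with $dP_k$ in
\[
du_1\wedge\dots\wedge du_N=J\,dz_1\wedge\dots\wedge dz_N
\]
multiplies $J$ by this monomial. The result is divisible by $u_k^{m_k}$,
because $du_k\wedge dP_k=u_k^{m_k}\,du_k\wedge dh$. Hence
$u_k^{m_k}\mid J$ for every $k$, and so $u_1^{m_1}\cdots u_r^{m_r}\mid J$.
On the other hand, (4) gives
\[
\deg J\le\sum_{i=1}^N(\deg u_i-1)\le\sum_{k=1}^r\deg u_k .
\]
Therefore every $m_k$ equals $1$, and for some $\lambda\in\CC^*$
\begin{equation}\label{eq:J}
J=\lambda\,u_1\cdots u_r,\qquad
J_k=\frac{\partial u_k'}{\partial u_k}\,J
   =-\lambda\,u_1\cdots u_{k-1}u_k'u_{k+1}\cdots u_r .
\end{equation}
The equality $m_k=1$ says that $u_k\nmid u_k'$. Thus $u_k\nmid J_k$, and
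$J,J_1,\dots,J_r$ have no common factor. This proves the last assertion.

\emph{Step 2: $R\subseteq\cL(\Sigma)$.} Write $g\in R$ as $G(u)/H(u)$ in
lowest terms. By Lemma~\ref{lem:keller} and \eqref{eq:J}, $H(u)$ is a
constant times a monomial in $u_1,\dots,u_r$.

\emph{Step 3: $R\subseteq\cL(\Sigma_k)$.} Substitute $u_k=P_k/u_k'$ in the
expression from Step~2. This writes $g$ as a fraction in the variables of
$\Sigma_k$, whose denominator is a power of $P_k$ times a monomial in the
mutable variables. As a polynomial in the variables of $\Sigma_k$, the
binomial $P_k$ is irreducible: it has degree one in the variable $u_j$ of
Step~1, with coprime coefficients. Suppose that $P_k$ still divides the
denominator after reduction to lowest terms. Since $u_k\mid P_k$ in $R$,
Lemma~\ref{lem:keller} applied to $\Sigma_k$ gives $u_k\mid J_k$,
contradicting Step~1. So $g\in\cL(\Sigma_k)$.

\emph{Step 4: conclusion.} By Steps 2 and 3, Proposition~\ref{prop:ub} and
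\eqref{eq:J},
\[
R\subseteq\Abar(\cC(\Sigma))\subseteq
R[J^{-1}]\cap R[J_1^{-1}]\cap\dots\cap R[J_r^{-1}].
\]
The right-hand side equals $R$, since $J,J_1,\dots,J_r$ have no common
factor.
\end{proof}

\subsection{Three properties of the initial seed}

\begin{lem}\label{lem:irr}
Every $\varphi\in\Phi$ is an irreducible polynomial.
\end{lem}

\begin{proof}
Use induction on the number of blocks. A minor of $X$ is irreducible, so by
transposition symmetry it suffices to treat the first case of
\eqref{eq:lap}, $\varphi=fq-f^{\rightarrow}q^{\leftarrow}$. Here $q$ and
$q^{\leftarrow}$ are irreducible by induction. The column jump does not
occur twice in a chain, so each column of the matrices defining $q$ and
$q^{\leftarrow}$ is drawn from a single column of $X$. Hence all four
factors are homogeneous in the entries of each column of $X$.

No two of the four factors are proportional. Indeed, $f$ and
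$f^{\rightarrow}$ have different degrees in column $\alpha$, while $q$ and
$q^{\leftarrow}$ have different degrees in column $\beta$. Also, as $n\ge3$,
both $q$ and $q^{\leftarrow}$ vanish when the first row of $X$ is zero,
whereas $f$ and $f^{\rightarrow}$ do not involve that row. So $fq$ and
$f^{\rightarrow}q^{\leftarrow}$ are coprime.

Now grade polynomials by their degree in column $\min(\alpha,\beta)$.
Passing from $fq$ to $f^{\rightarrow}q^{\leftarrow}$ trades the columns
$\alpha,\beta+1$ for $\alpha+1,\beta$, so it changes this degree by exactly
one. The difference between the highest and the lowest degree in a
polynomial is additive under multiplication. In a factorization
$\varphi=gh$, one of the factors is therefore homogeneous for this grading.
It divides both $fq$ and $f^{\rightarrow}q^{\leftarrow}$, so it is a
constant.
\end{proof}

\begin{lem}\label{lem:gen}
The $n^2$ functions $\varphi_v$ generate $\CC(\Mat_n)$. In particular, they
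are algebraically independent.
\end{lem}

\begin{proof}
Let $K$ be the field that they generate. Put $s=p^{\uparrow}/p$,
$t=q^{\leftarrow}/q$ and
\[
Y=(y_{ij})=(I-sE_{\beta,\beta+1})\,X\,(I-tE_{\alpha+1,\alpha}),
\]
where the $E_{ij}$ are matrix units. The column operation affects only
minors that use column $\alpha$ but not column $\alpha+1$. The row operation
affects only minors that use row $\beta$ but not row $\beta+1$. So in the
three cases of \eqref{eq:lap},
\[
f(Y)=\varphi/q,\qquad f(Y)=\varphi/p,\qquad f(Y)=\varphi,
\]
respectively. In particular, each $f_{ij}(Y)$ is a nonzero element of $K$.

The minor $f_{ij}(Y)$ equals $y_{ij}f_{i+1,j+1}(Y)$ plus a polynomial in the
entries $y_{kl}$ with $k+l>i+j$; here $f_{i+1,j+1}=1$ if $i=n$ or $j=n$.
Descending induction on $i+j$ shows that all $y_{ij}$ lie in $K$. Since $p$
and $p^{\uparrow}$ fall under the same case of \eqref{eq:lap}, as do $q$ and
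$q^{\leftarrow}$,
\[
s=\frac{f^{\uparrow}_{\alpha+1,1}(Y)}{f_{\alpha+1,1}(Y)}\in K,\qquad
t=\frac{f^{\leftarrow}_{1,\beta+1}(Y)}{f_{1,\beta+1}(Y)}\in K.
\]
Hence $X=(I+sE_{\beta,\beta+1})\,Y\,(I+tE_{\alpha+1,\alpha})$ has entries
in $K$.
\end{proof}

The last lemma is the local regularity theorem of \cite{E1}. We give a
direct proof.

\begin{lem}\label{lem:reg}
For every mutable vertex $v$, the polynomial $\varphi_v$ divides $P_v$.
\end{lem}

\begin{proof}
The polynomial $\varphi_v$ is irreducible and has larger degree than
$\varphi_{\sigma v}$. It is therefore enough to show that $P_v$ vanishes at
every point where $\varphi_v=0$ and $\varphi_{\sigma v}\ne0$. At such a
point the adjugate of $\M_v$ has rank one, and its upper left entry is
$\varphi_{\sigma v}$. So
\[
\adj\M_v=\varphi_{\sigma v}\,\xi\eta,\qquad \M_v\xi=0,\qquad \eta\M_v=0,
\]
for a column $\xi$ and a row $\eta$ with $\xi_1=\eta_1=1$. Let $o,a,\ell$ be
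the other corners of the square of $v$, and write
$\M_o=\left[\begin{smallmatrix}x_o&\rho\\ \kappa&\M_v\end{smallmatrix}\right]$.
Then
\[
\varphi_o=x_o\varphi_v-\rho\,(\adj\M_v)\,\kappa
         =-\varphi_{\sigma v}\,(\rho\xi)(\eta\kappa).
\]
In view of \eqref{eq:P}, it remains to prove that
\begin{equation}\label{eq:two}
\varphi_a=(\rho\xi)\,\varphi_{\sigma a},\qquad
\varphi_\ell=(\eta\kappa)\,\varphi_{\sigma\ell}.
\end{equation}
By transposition symmetry we need only the first equality.

Let $A=\left[\begin{smallmatrix}\rho\\ \M_v\end{smallmatrix}\right]$, so that
$A\xi=(\rho\xi,0,\dots,0)^{T}$. We claim that
\[
\text{(I)}\quad A=\begin{bmatrix}\M_a&0\\ *&*\end{bmatrix}
\qquad\text{or}\qquad
\text{(II)}\quad \M_a=\begin{bmatrix}A&*\\0&*\end{bmatrix},
\]
where some blocks may be empty. Given this, truncate $\xi$ in case (I), or
pad it with zeros in case (II). The resulting column $\xi'$ satisfies
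$\xi'_1=1$ and $\M_a\xi'=(\rho\xi,0,\dots,0)^{T}$. Multiplying by
$\adj\M_a$ and taking the first entry gives the first equality in
\eqref{eq:two}.

If $v=(1,\beta+1)$, then $\rho=(x_{n,\alpha+1},0,\dots,0)$ and
$\M_a=[x_{n,\alpha+1}]$, so (I) holds. Otherwise $v=(i,j)$ and $a=(i-1,j)$,
and $A$ is $\M_v$ with its first block extended upwards by row $i-1$ of $X$.
Consider the last vertex of the diagonal through $v$.
\begin{itemize}
\item If it is $(n,\alpha)$, then $\M_a=X_{[i-1,n]}^{[j,\alpha+1]}$ is the
first block of $A$, and has only zeros to its right. So (I) holds.
\item If it is $(n,l)$ with $l\ne\alpha,n$, then $A=X_{[i-1,n]}^{[j,l]}$.
A second block of $\M_a$, if there is one, begins under column $l+1$ of the
first block. So (II) holds.
\item If it is $(\beta+1,n)$, then $A=X_{[i-1,\beta+1]}^{[j,n]}$ is the
first block of $\M_a$, and has only zeros below it. So (II) holds.
\item If it is $(k,n)$ with $k\ne\beta+1$, then
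$\M_a=X_{[i-1,k-1]}^{[j,n]}$. A second block of $A$, if there is one, begins
beside row $k$ of the first block. So (I) holds.\qedhere
\end{itemize}
\end{proof}

\section{The toric action}\label{sec:toric}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
The matrix of $\cC_T$ is $\tilde B$ without the column $(1,1)$, so its
kernel is identified with $\{w\in\ker\tilde B: w_{11}=0\}$. In
\eqref{eq:w} we have $w_{11}=\sum d_i+\sum c_j$. When this vanishes, exactly
one of the shifts in Lemma~\ref{lem:ker} makes both sums zero. Thus
\eqref{eq:w} is an isomorphism from $\mathfrak h_T\oplus\mathfrak h_T$ onto
that kernel, which therefore has dimension $2k_T$.

Let $H_1=\exp\diag(d)$ and $H_2=\exp\diag(c)$, with
$\diag(d),\diag(c)\in\mathfrak h_T$. The map $X\mapsto H_1XH_2$ multiplies
$x_{ij}$ by $\exp(d_i+c_j)$. It multiplies each $\varphi\in\Phi$ by the same
factor as the product of the diagonal entries of its matrix. This follows
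from \eqref{eq:lap} by induction on the number of blocks, since the weights
of the two terms differ by
\[
c_\alpha-c_{\alpha+1}-c_\beta+c_{\beta+1}=0
\qquad\text{or}\qquad
d_\beta-d_{\beta+1}-d_\alpha+d_{\alpha+1}=0 .
\]
The diagonal entries of $\M_v$ are $x_v,x_{\sigma v},\dots$, so
$\varphi_v(H_1XH_2)=\exp(w_v)\varphi_v(X)$ with $w$ given by \eqref{eq:w}.
Hence $\cH_T\times\cH_T$ induces exactly the global toric action.
\end{proof}

\end{document}
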